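\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Ut}{\tilde U}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A transmission problem without compatibility conditions]{The transmission problem for quasi-linear wave equations without compatibility conditions}
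\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quasi-linear wave systems whose lower order terms jump across a smooth interface have a unique local Lipschitz solution for all data that are piecewise in $H^{s+1}\times H^s$, $s\in\mathbb Z_{>n/2}$, and have a continuous first component. This removes the compatibility conditions from the existence and uniqueness theorem of Andersson and Oliynyk without requiring more derivatives. We also show that their continuation principle fails once these conditions are dropped.
\end{abstract}

\maketitle

\section{Introduction}

At the surface of a solid star or planet, the density drops abruptly to zero. In harmonic gauge, and in coordinates that follow the matter, the Einstein equations for such a body become quasi-linear wave equations whose source jumps across a fixed timelike cylinder. To isolate this difficulty, Andersson and Oliynyk \cite{AO} studied the initial value problem (IVP)
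\begin{align}
\pa_\mu\bigl(A^{\mu\nu}(U)\pa_\nu U\bigr)&=F(U,\pa U)+\chi_\Omega H(U,\pa U)&&\text{in }[0,T)\times\R^n,\label{ivp1}\\
(U,\pa_tU)|_{t=0}&=(\Ut_0,\Ut_1)&&\text{in }\R^n.\label{ivp2}
\end{align}
We keep their assumptions:
\begin{enumerate}
\item[(i)] $\Omega\subset\R^n$ is open and bounded, and $\pa\Omega$ is smooth;
\item[(ii)] $U$ is vector valued, $A$, $F$ and $H$ are smooth, and $F(0,0)=0$;
\item[(iii)] $(A^{ij})$ is bounded and uniformly positive definite, and $\sup A^{00}<0$.
\end{enumerate}

Let $\Hc^{k,s}=H^k(\R^n)\cap H^s(\Omega)\cap H^s(\R^n\setminus\overline\Omega)$. Theorem 1.1 of \cite{AO} applies to $n\ge3$, $s\in\mathbb Z_{>n/2}$, and data in $\Hc^{2,s+1}\times\Hc^{2,s}$ whose formal time derivatives satisfy the \emph{compatibility conditions}
\begin{equation}\label{compat}
\pa_t^\ell U|_{t=0}\in\Hc^{\min\{2,s+1-\ell\},\,s+1-\ell},\qquad 2\le\ell\le s.
\end{equation}
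It yields a unique local solution that retains this regularity and can be continued as long as its $W^{1,\infty}$ norm stays bounded. Conditions of the same kind are assumed in the later existence theorem for relativistic elastic bodies \cite{AOS}, and in the theory of quasi-linear Maxwell interface problems \cite{SS}. They are non-linear restrictions on the data, and they are severe: if $H(0,0)\neq0$, even the zero data violate them.

Our main result is that none of these conditions is needed for existence and uniqueness. The first derivatives of the data need not match across $\pa\Omega$ either.

\begin{thm}\label{main}
Suppose $n\ge3$, $s\in\mathbb Z_{>n/2}$ and $(\Ut_0,\Ut_1)\in\Hc^{1,s+1}\times\Hc^{0,s}$. Then there is a $T>0$, depending on the data only through a bound for their norm, such that \eqref{ivp1}--\eqref{ivp2} has a weak solution $U\in W^{1,\infty}((0,T)\times\R^n)$ with the following properties.
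\begin{enumerate}
\item[(a)] Every locally Lipschitz weak solution on $[0,T')\times\R^n$, $T'\le T$, coincides with $U$.
\item[(b)] Two $C^{1,1}$ null hypersurfaces $\Sigma^\pm$ issue from $\{0\}\times\pa\Omega$, one on each side of the interface. In the wedge between them, $U$ is in $H^2$ and $\pa U$ is uniformly H\"older continuous. On each of the two remaining regions, $U$ is the restriction of a map in $\bigcap_{\ell=0}^{s+1}C^\ell([0,T],H^{s+1-\ell}(\R^n))$.
\item[(c)] If also $(\Ut_0,\Ut_1)\in H^2(\R^n)\times H^1(\R^n)$, then $U$ is in $C^1\cap H^2$ on $[0,T)\times\R^n$.
\end{enumerate}
\end{thm}

The only matching condition left is the continuity of $\Ut_0$, and it is plainly necessary. Thus \emph{piecewise $H^{s+1}\times H^s$ data generate a Lipschitz solution if and only if $\Ut_0$ is continuous}. The continuation principle, on the other hand, does not survive, even for the data spaces of \cite{AO}.

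\begin{thm}\label{nocont}
For every $n\ge3$ there are $\Omega,A,F,H$ satisfying \textup{(i)--(iii)}, and data lying in $\Hc^{2,s+1}\times\Hc^{2,s}$ for all $s\ge 2$, with the following property. The IVP has a weak solution in $W^{1,\infty}((0,T)\times\R^n)$ for some $T>0$, but has no locally Lipschitz weak solution on $[0,T^*)\times\R^n$ for any $T^*>T$.
\end{thm}

The proof in \cite{AO} follows Koch \cite{Koch} and differentiates the equation $s$ times in $t$. Without \eqref{compat} this is impossible, because singularities travel along $\Sigma^\pm$. For equations with smooth coefficients, such singularities were studied by M\'etivier for semilinear systems \cite{Met1} and for sonic waves \cite{Met2}, and by Sabl\'e-Tougeron \cite{ST} for first order quasi-linear systems whose data have a jump in the gradient. Luk and Rodnianski \cite{LR1,LR2} constructed impulsive waves for the vacuum Einstein equations, using the special structure of those equations. These works do not treat an interface in the equation and, to our knowledge, need more derivatives than Theorem \ref{main}.

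Outside the wedge the solution is classical, so we solve a characteristic IVP inside it. We use double null coordinates normalized on the interface. The angular derivatives are then tangent to the interface and to both fronts, and only one other derivative is ever applied to the wave equation. Several devices are borrowed:
\begin{itemize}
\item the rescaling of \cite{AO} and Rendall's reduction to a Cauchy problem \cite{Ren};
\item mixed norms in the two null variables, as in \cite{LR2};
\item the renormalized Raychaudhuri equation of Klainerman and Rodnianski \cite{KR} and of Smith and Tataru \cite{SmT};
\item a variant of Alinhac's good unknown \cite{Ali}.
\end{itemize}
The main difficulty is that the jump of $\pa U$ has only the regularity of a trace. When $s=(n+1)/2$, which includes the case $n=3$, $s=2$, the resulting estimate for $\pa^2U$ just fails to bound $\pa U$. We close the gap by interpolating it with a top order estimate for $\pa U$, whose worst error term is integrable because of the null structure of the frame equations.

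\begin{rem}
If \eqref{compat} holds, then by (a) our solution agrees with that of \cite{AO} while both exist. The stronger regularity obtained there implies \eqref{compat}, so it cannot be part of Theorem \ref{main}.
\end{rem}

\section{Preliminaries}

\subsection{Notation}
We write $\xv$ for spacetime points and $\pa$ for the Cartesian spacetime gradient. We take $A$ to be symmetric, since its antisymmetric part can be absorbed into $F$. A covector $\xi$ is timelike if $A(\xi,\xi)<0$ and null if $A(\xi,\xi)=0$. A hypersurface is spacelike or null if its conormal is timelike or null, respectively.

\subsection{Weak solutions}
A locally Lipschitz map $U$ is a \emph{weak solution} if $U|_{t=0}=\Ut_0$ and, for all test functions $\varphi$,
\[
\int_{t>0}\bigl(A^{\mu\nu}\pa_\nu U\pa_\mu\varphi+(F+\chi_\Omega H)\varphi\bigr)+\int_{t=0}\bigl(A^{00}\Ut_1+A^{0i}\pa_i\Ut_0\bigr)\varphi=0 .
\]

\subsection{Function spaces}
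We set
\[
d=n-1,\qquad m=d/2\ge1,\qquad \rho=m+\tfrac14 .
\]
For functions of $(u,v,y)\in[0,\delta]^2\times\Tb^d$, the norm of $H^\sigma(\Tb^d)$ at fixed $(u,v)$ is $\norm{\cdot}_\sigma$. Mixed norms such as $L^2_uL^\infty_vH^\sigma$ are evaluated from right to left, and $L^rH^\sigma=L^r_uL^r_vH^\sigma$. The product and Moser inequalities of Appendix \ref{calc} are used without comment.

\subsection{Estimates and constants}
In Section \ref{char}, the constant in $\lesssim$ depends only on $n$ and the numbers $c_1,c_2,M$ introduced there. The constant in $O(\ep)$ may depend also on the nonlinearities and on the bootstrap constant $K$. Neither depends on $\delta$, on $\lambda$, or on higher norms of the data. We always take $\ep$ so small that $K\ep^{1/2}\le1$ and every $O(\ep)$ term is at most $\frac12\ep^{1/2}$.

\section{The characteristic initial value problem}\label{char}

In this section $s$ is the least integer above $n/2$, so $m+1\le s\le m+\frac32$.

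\subsection{Rescaling and projection to a torus}\label{scale}
Fix $x_0\in\pa\Omega$ and choose spatial coordinates centered at $x_0$ in which $\Omega=\{z>0\}$. Let $\eta$ be the principal part of the equation frozen at the origin. By (iii), $dt$ is timelike and $dz$ is spacelike. After multiplying the equation by a positive constant, we can therefore choose linear coordinates $\xv=(p,q,y)$, $y\in\R^d$, with
\[
\eta^{\mu\nu}\pa_\mu\pa_\nu=-2\pa_p\pa_q+\Delta_y,\qquad z=q-p,\qquad t=c_1p+c_2q,\quad c_1,c_2>0 .
\]
Replace $U$ by $\ep^{-1}(U(\ep\xv)-\Ut_0(x_0))$. Cut off the data and the nonlinearities for $|\xv|\ge1$, cut off the latter also for $|(U,\pa U)|\ge R$, and regard $y$ as a point of $\Tb^d=(\R/2\pi\mathbb Z)^d$. We obtain
\begin{equation}\label{model}
\Lc U:=g^{\mu\nu}\pa_\mu\pa_\nu U=\ep\,(f+\chi_{\{z>0\}}h)(\xv,U,\pa U),\qquad g=\eta+\ep G(\xv,U),
\end{equation}
where $G,f,h$ and all their derivatives are bounded uniformly in $\ep$. Derivatives of $g$ always mean derivatives of the composite function. For Lipschitz $U$, we read $\Lc U$ as $\pa_\mu(g^{\mu\nu}\pa_\nu U)-(\pa_\mu g^{\mu\nu})\pa_\nu U$.

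The rescaled initial gradient is bounded, and its derivatives of order $s$ gain a factor $\ep^{s-n/2}$ in $L^2$. So the data on $\{\pm z>0\}$ have compactly supported extensions $(U_0^\pm,U_1^\pm)$ whose $H^{s+1}\times H^s$ norms are less than a number $M$ independent of $\ep$ and $R$. Moreover,
\[
U_0^+=U_0^-\quad\text{on }S=\{p=q=0\}.
\]
Let $U^+$ and $U^-$ solve \eqref{model} with these data and with $\chi$ replaced by $1$ and $0$, respectively. By the classical theory \cite{HKM}, for small $\ep$ they exist for $0\le t\le3(c_1+c_2)$, and on each time slice
\begin{equation}\label{ext}
\sum_{k\le s+1}\norm{\pa^kU^\pm}_{L^2}+\sum_{k\le s}\norm{\Lc\pa^kU^\pm}_{L^2}\lesssim1 .
\end{equation}
We write $g^\pm$ for their metrics and $P^\pm=\pa U^\pm$.

For the rest of this section the data $(U_0^\pm,U_1^\pm)$ are smooth. We also smooth the interface. Let $\chi_\lambda=\chi_1(z/\lambda)$, $0<\lambda\le1$, where $\chi_1$ is smooth, equals $0$ on $(-\infty,-1]$ and equals $1$ on $[1,\infty)$. We consider
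\begin{equation}\label{smooth}
\Lc U=\Fc:=\ep\,(f+\chi_\lambda h)(\xv,U,P),\qquad P=\pa U .
\end{equation}

\subsection{Double null coordinates}
\begin{Def}
A \emph{development of size $\delta$} consists of a smooth embedding $X(u,v,y)=(p,q,y)$ of $[0,\delta]^2\times\Tb^d$, within $1/10$ of the identity in $C^1$, and a smooth solution $U$ of \eqref{smooth} on its image $\Wc_\delta$, such that
\begin{enumerate}
\item[(i)] the level sets $\Sigma_u$ of $u$ and $\ul\Sigma_v$ of $v$ are null;
\item[(ii)] $X(u,u,y)=(u,u,y)$;
\item[(iii)] $U=U^+$ on $\Sigma_0$ and $U=U^-$ on $\ul\Sigma_0$.
\end{enumerate}
\end{Def}
By (ii), the interface is $\{u=v\}$. The exchange $(p,u,+)\leftrightarrow(q,v,-)$ is a symmetry of the setting. We call it \emph{conjugation} and mark it by an underline. Every statement below holds together with its conjugate.

Derivatives in the coordinates $(u,v,y)$ are written $\pa_u,\pa_v,\nabla_i$. They act on the Cartesian components of tensors. Define
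\begin{gather*}
\xi=B\,du=dp-\kappa\,dq-\zeta_i\,dy^i,\qquad N=-g\xi,\qquad e_i=\nabla_iX,\\
a=\xi(\ul N)=-g(\xi,\ul\xi),\qquad \omega=(g-\eta,\zeta,\ul\zeta).
\end{gather*}
Let $\Pi$ be the matrix whose rows are the vectors $E_0=\pa_q+\kappa\pa_p$ and $E_i=\pa_{y^i}+\zeta_i\pa_p$, which span $T\Sigma_u$.

We write $\Sc$ for any universal smooth tensor valued function of $\omega$ near $0$, and $\Sc_0$ for one that vanishes at $0$. The equation $g(\xi,\xi)=0$ determines $\kappa=\Sc_0$. It will be important that \emph{$\kappa$, $N$ and $\Pi$ depend only on $(g,\zeta)$}. Solving the linear equations for $dX$ gives $\nabla p,\nabla q=\Sc_0$ and $\pa_uX=B(\pa_p+\Sc_0)$. Also
\begin{gather}
g=\gamma^{ij}e_i\otimes e_j-a^{-1}(N\otimes\ul N+\ul N\otimes N),\qquad \gamma=I+\Sc_0,\quad a=1+\Sc_0,\label{frame}\\
L:=a^{-1}\ul B N=\pa_v+b\cdot\nabla,\qquad b=\ul B\Sc_0 .\notag
\end{gather}
On $\{u=v\}$ we have $\zeta=0$ and $B=1-\kappa$.

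For any smooth $V$, the symmetry of its Hessian and \eqref{frame} show that $Q=\pa V$ satisfies
\begin{equation}\label{null}
N\cdot\ul LQ=\tfrac12B\bigl(\gamma^{ij}e_i\cdot\nabla_jQ-\Lc V\bigr),\qquad e_i\cdot LQ=a^{-1}\ul B\,N\cdot\nabla_iQ .
\end{equation}

Write $\Sigma_u$ as a graph $p=\phi(u,q,y)$, so that $(B,\kappa,\zeta)$ is the gradient of $\phi$. Let $\theta$ be the Hessian of $\phi$ in $(q,y)$, viewed as a symmetric form on $T\Sigma_u$, and set
\[
w=\gamma^{ij}\theta(e_i,e_j)+a^{-1}(\ul Ng)(\xi,\xi).
\]

\begin{lem}\label{struct}
The following identities hold:
\begin{gather}
\theta(N,\cdot)=\Sc\,\pa g,\qquad\theta(e_i,e_j)=\nabla_i\zeta_j+\nabla_i\kappa\,\nabla_jq,\label{theta}\\
L\zeta=\ul B\Sc\,\pa g,\qquad LB=B\ul B\Sc\,\pa g,\qquad \nabla B=\Sc\,\pa_u\omega+B\Sc\,\nabla\omega,\label{lapse}\\
Lw=\ul B\Sc\,\Lc g+\ul B\Sc\,(\nabla\zeta,\pa g)^{\otimes2},\label{ray}\\
(\operatorname{div}\zeta,\operatorname{curl}\zeta)=(w,0)+\Sc_0\nabla\zeta+\Sc\,\ul\Pi\pa g .\label{hodge}
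\end{gather}
On $\Sigma_0$, the identities \eqref{theta}, \eqref{ray} and \eqref{hodge} remain true if $g$ is replaced by $g^+$ in them and in the definition of $w$.
\end{lem}

\begin{proof}
Let $k,l$ run over the coordinates $(q,y)$. Differentiating $g(\xi,\xi)=0$ in the variables $(u,q,y)$ gives
\begin{equation}\label{eik}
2\theta(N,E_k)=-(E_kg)(\xi,\xi),\qquad 2NB=-B(\pa_pg)(\xi,\xi).
\end{equation}
We also have $\theta(e_i,e_j)=-(\nabla_i\xi)(e_j)$ and $N\zeta_i=\theta(N,E_i)$. From $B=\xi(\pa_uX)$ and $\xi(e_i)=0$ we get $\nabla_iB=(\nabla_i\xi)(\pa_uX)-(\pa_u\xi)(e_i)$. This proves \eqref{theta} and \eqref{lapse}. Since $\theta$ is symmetric and $e_i,\ul N$ are tangent to $\ul\Sigma_v$, \eqref{hodge} follows from \eqref{theta}.

Next, put $Y=a^{-1}\ul N-\pa_p$, which is tangent to $\Sigma_u$. Evaluating on the covectors $\xi,dq,dy^i$ and then using \eqref{frame}, we find
\[
g^{kl}E_k\otimes E_l=g+N\otimes\pa_p+\pa_p\otimes N=\gamma^{ij}e_i\otimes e_j-N\otimes Y-Y\otimes N .
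\]
The last expression and \eqref{eik} give $w=g^{kl}\theta_{kl}+(\pa_pg)(\xi,\xi)$. Differentiating \eqref{eik} once more, we have
\[
2N\theta_{kl}=-E_k^\mu E_l^\nu(\pa_\mu\pa_\nu g)(\xi,\xi)+\Sc\,(\theta,\pa g)^{\otimes2}.
\]
Contracting with $g^{kl}$ and using the middle expression yields
\[
2Nw=-(\Lc g)(\xi,\xi)+\Sc\,(\theta,\pa g)^{\otimes2}.
\]
By \eqref{theta}, this is \eqref{ray}. The derivation of \eqref{theta}, \eqref{ray} and \eqref{hodge} used only that the single leaf in question is null, and $g=g^+$ on $\Sigma_0$. This gives the last assertion.
\end{proof}

\subsection{A priori estimates}
We measure a development by
\begin{align*}
\mu(u)&=\sup_v\bigl(\norm{\pa_u\omega}_\rho+\norm{\nabla B}_\rho+\norm{\nabla(g,\zeta)}_{m+1/2}\bigr),\\
\Gc&=\norm{\omega}_{L^\infty H^{\rho+1}}+\norm{B-1}_{L^\infty H^\rho}+\norm{\mu}_{L^2}+\text{conjugates},\\
\Nc&=\norm{(\pa_u,\nabla)P}_{L^\infty_vL^2_uH^{m-1/2}}+\norm{\ul\Pi P}_{L^\infty_vL^2_uH^{m+1}}+\norm{(U,P)}_{L^\infty H^\rho}\\
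&\qquad+\norm{\ul\Pi P}_{L^2_uL^\infty_vH^{m+1/2}}+\norm{\pa_uP}_{L^2_uL^\infty_vH^{\rho-1}}+\text{conjugates}.
\end{align*}

\begin{prop}\label{apriori}
If $K\ge K_0(n,c_1,c_2,M)$ and $\ep$ is small enough, then every development of size $\delta\le1$ with
\begin{equation}\label{boot}
\Gc\le\ep^{1/2},\qquad\Nc\le K
\end{equation}
satisfies $\Gc\le\frac12\ep^{1/2}$ and $\Nc\le\frac12K$.
\end{prop}

We assume \eqref{boot} throughout this subsection and put $\nu=\mu+\ep^{1/2}$, so that $\norm{\nu}_{L^2}\lesssim\ep^{1/2}$. Every $\Sc$ is then a bounded multiplier on $H^\sigma$ for $0\le\sigma\le\rho+1$, and
\begin{equation}\label{easy}
\norm{\nabla(\ul B,b)}_\rho\lesssim\ul\nu(v),\qquad\norm{P}_{L^2H^{m+1}}+\norm{\pa P}_{L^2H^{m-1/2}}\lesssim K .
\end{equation}
By \eqref{comm}, for the same $\sigma$ and any smooth $\psi$,
\begin{equation}\label{transp}
\bigl|\pa_v\norm{\psi}_\sigma^2-2(\psi,L\psi)_{H^\sigma}\bigr|\lesssim\ul\nu\norm{\psi}_\sigma^2,\qquad
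\sup_v\norm{\psi}_\sigma\lesssim\norm{\psi(u,u)}_\sigma+\norm{L\psi}_{L^1_vH^\sigma}.
\end{equation}

\begin{lem}\label{source}
The functions $\pa g$, $\Lc g$ and $\Fc$ are $O(\ep)$ in $L^\infty H^\rho\cap L^2H^{m+1}$, and
\[
\norm{\ul\Pi\pa g}_{L^2_uL^\infty_vH^{m+1/2}}+\norm{\pa_u\pa g}_{L^2_uL^\infty_vH^{\rho-1}}+\norm{\pa_u\Lc g}_{L^2_uL^1_vH^{\rho-1}}=O(\ep).
\]
\end{lem}

\begin{proof}
We have $z=\int_u^v\ul B(1+\Sc_0)\,dv'$. Hence $|z|\ge\frac12|v-u|$, $\norm{z}_\rho\lesssim|v-u|$ and $\norm{z}_{m+1}\lesssim|v-u|^{1/2}$. If $\iota$ is the indicator function of $\{|v-u|\le2\lambda\}$, it follows that
\begin{equation}\label{chi}
\norm{\chi_\lambda}_\rho\lesssim1,\qquad\norm{\chi_\lambda}_{m+1}\lesssim1+\lambda^{-1/2}\iota,\qquad\norm{\pa_u\chi_\lambda}_\rho\lesssim\lambda^{-1}\iota .
\end{equation}
The right hand sides are bounded in $L^\infty_v$, $L^2_v$ and $L^1_v$, respectively, uniformly in $u$ and $\lambda$.

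Since $\nabla U=e\cdot P$, the functions $p,q,U$ are bounded in $L^\infty H^{\rho+1}$. Their $u$-derivatives are bounded in $L^\infty H^\rho$. Finally, $\pa g=\ep(G_\xv+G_UP)$, and by \eqref{smooth} both $\Fc$ and $\Lc g$ are $\ep$ times smooth functions of $(\xv,U,P,\chi_\lambda)$. The claims now follow from \eqref{boot}, \eqref{easy} and \eqref{chi}.
\end{proof}

\begin{lem}\label{geom}
We have $\Gc=O(\ep)$.
\end{lem}

\begin{proof}
By \eqref{lapse}, \eqref{transp} and the values on $\{u=v\}$, both $\zeta$ and $B-1$ are $O(\ep)$ in $L^\infty H^\rho$. Also, $g-\eta=O(\ep)$ in $L^\infty H^{\rho+1}$.

Let $\sigma\in\{\rho,m+\frac12\}$. From \eqref{hodge} and \eqref{ray},
\begin{align*}
\norm{\nabla\zeta}_\sigma&\lesssim\norm{w}_\sigma+\norm{\ul\Pi\pa g}_\sigma,\\
\norm{Lw}_\sigma&\lesssim(1+\ul\mu)\bigl(\norm{\Lc g}_\sigma+\ep^{1/2}\norm{(\nabla\zeta,\pa g)}_\sigma\bigr).
\end{align*}
Since $w=\Sc\,\ul\Pi\pa g$ on $\{u=v\}$, \eqref{transp} gives, for each $u$,
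\begin{equation}\label{leaf}
\norm{(\nabla\zeta,w)}_{L^\infty_vH^\sigma}\lesssim\norm{\ul\Pi\pa g}_{L^\infty_vH^\sigma}+\norm{(\pa g,\Lc g)}_{L^2_vH^\sigma}.
\end{equation}
By Lemma \ref{source} and $\nabla g=\Sc\,\ul\Pi\pa g$, we conclude that $\nabla\zeta$, $\nabla g$ and $w$ are $O(\ep)$ in $L^\infty H^\rho\cap L^2_uL^\infty_vH^{m+1/2}$.

The conjugate of \eqref{lapse} now shows that $\pa_u\ul\zeta=O(\ep)$ in $L^\infty H^\rho$ and that $\norm{\pa_u\ul B}_\rho\lesssim\ul\nu$. Hence $\norm{\pa_ub}_\rho\lesssim\nu+\ul\nu$. Also $\pa_ug=\pa_uX\cdot\pa g=O(\ep)$ in $L^\infty H^\rho$. By the formula for $\nabla B$, it only remains to prove
\begin{equation}\label{duzeta}
\norm{\pa_u\zeta}_{L^2_uL^\infty_vH^\rho}=O(\ep).
\end{equation}

We have $L\pa_uw=\pa_u(Lw)-\pa_ub\cdot\nabla w$, so \eqref{ray} gives
\[
\norm{L\pa_uw}_{\rho-1}\lesssim\norm{\pa_u\Lc g}_{\rho-1}+O(\ep)\bigl(\nu+\ul\nu+\norm{\pa_u\pa g}_{\rho-1}\bigr).
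\]
This is $O(\ep)$ in $L^2_uL^1_v$. On $\{u=v\}$,
\[
\pa_uw=(\pa_u+\pa_v)(\Sc\,\pa g)-Lw+b\cdot\nabla w,
\]
which is $O(\ep)$ in $L^2_uH^{\rho-1}$ by Lemma \ref{source} and its conjugate. So \eqref{transp} yields $\pa_uw=O(\ep)$ in $L^2_uL^\infty_vH^{\rho-1}$. Differentiating \eqref{hodge}, we get
\[
\norm{\nabla\pa_u\zeta}_{\rho-1}\lesssim\norm{\pa_uw}_{\rho-1}+\norm{\pa_u\pa g}_{\rho-1}+\ep^{1/2}\mu .
\]
Finally, $\zeta+\kappa\nabla q=\nabla p$ has mean zero, and $\kappa\nabla q$ vanishes to second order in $\omega$. So the mean of $\pa_u\zeta$ is $\lesssim\ep^{1/2}\mu$. Since $\ep^{1/2}\norm{\mu}_{L^2}\le\ep$, this proves \eqref{duzeta}.
\end{proof}

\begin{lem}\label{data}
On $\{u=0\}$,
\[
\norm{(U,P)}_{L^\infty_vH^{m+1/2}}+\norm{\pa_vP}_{L^2_vH^{m-1/2}}+\norm{\Pi P}_{L^2_vH^{m+1}}\lesssim1 .
\]
\end{lem}

\begin{proof}
Let $W_k=(\pa^kP^+)\circ X|_{u=0}$ for $k\le s-1$. Apply the energy inequality to $\pa^kP^+$ in the region outside the wedge bounded by $\{t=0\}$, by $\Sigma_0$, and by the spacelike graph $t=t(X(0,\delta,y))$. The flux through $\Sigma_0$ controls all derivatives tangent to it. With \eqref{ext} and the trace theorem, this gives $\norm{W_k}_{L^2_vH^1}\lesssim1$.

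Since $\nabla W_k=e\cdot W_{k+1}$, downward induction gives $\norm{W_k}_{L^2_vH^{s-k}}\lesssim1$. Moreover, $\pa_vW_0=\ul B\Sc W_1$, and $P^\pm|_S$ are bounded in $H^{s-1/2}$. Using $s\ge m+1$ and \eqref{interp}, we obtain
\begin{equation}\label{Pplus}
\norm{P^+}_{L^2_vH^{m+1}}+\norm{\pa_vP^+}_{L^2_vH^m}+\norm{(U^+,P^+)}_{L^\infty_vH^{m+1/2}}\lesssim1 .
\end{equation}
Thus $\pa g^+$ and $\Lc g^+$ are $O(\ep)$ in $L^\infty_vH^{m+1/2}$. So is $\nabla\zeta$, because by Lemma \ref{struct} the estimate \eqref{leaf} holds on $\Sigma_0$ with $g^+$ in place of $g$.

Since $U=U^+$ on $\Sigma_0$, we have $P=P^++J\xi$ there for some $J$. In particular $\Pi P=\Pi P^+$. On $S$ we have $aJ=\ul N\cdot(P^--P^+)$, so $\norm{J}_{m+1/2}\lesssim1$ at $v=0$. Subtracting the conjugates of the first equation in \eqref{null} for $P$ and $P^+$, and using \eqref{theta}, we find
\begin{equation}\label{jump}
LJ=\ul B\Sc\,(\nabla\zeta,\pa g^+)J+\ul B\Sc\,(\Fc-\Lc U^+).
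\end{equation}
Hence $\norm{LJ}_\rho=O(\ep)$ and
\[
\norm{LJ}_{m+1/2}\le O(\ep)(1+\ul\mu)\bigl(1+\norm{J}_{m+1/2}+\norm{\chi_\lambda}_{m+1}\bigr).
\]
By \eqref{transp} and \eqref{chi}, $\norm{J}_{m+1/2}\lesssim1$ for all $v$. Then $\pa_vJ=LJ-b\cdot\nabla J$ is bounded in $H^{m-1/2}$, and the lemma follows from \eqref{Pplus}.
\end{proof}

\begin{lem}\label{energy}
Suppose $0\le\sigma\le m+1$ and
\[
\ul L\alpha-\tfrac12B\gamma^{ij}\nabla_i\beta_j=F_1,\qquad L\beta-a^{-1}\ul B\nabla\alpha=F_2 .
\]
Then
\begin{multline*}
\norm{\alpha}_{L^\infty_uL^2_vH^\sigma}+\norm{\beta}_{L^\infty_vL^2_uH^\sigma}\lesssim\norm{\alpha|_{u=0}}_{L^2_vH^\sigma}+\norm{\beta|_{v=0}}_{L^2_uH^\sigma}\\
+\norm{F_1}_{L^1_uL^2_vH^\sigma}+\norm{F_2}_{L^1_vL^2_uH^\sigma}.
\end{multline*}
\end{lem}

\begin{proof}
Call the left hand side $\mathcal E$. For $\sigma=0$, integrate the identity
\[
\frac{\ul B}{a}\ul L(\alpha^2)+\frac B2\gamma^{ij}L(\beta_i\beta_j)-\frac{B\ul B}{a}\gamma^{ij}\nabla_i(\alpha\beta_j)=\frac{2\ul B}{a}\alpha F_1+B\gamma(\beta,F_2)
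\]
by parts over $[0,u]\times[0,v]\times\Tb^d$. Since $\ul L\,\ul B$ and $LB$ are $O(\ep)$, the terms in which a coefficient is differentiated are bounded by a multiple of
\[
\nu(u)|\alpha|^2+\ul\nu(v)|\beta|^2+(\nu(u)+\ul\nu(v))|\alpha||\beta| .
\]
The integral of this expression is $\lesssim\ep^{1/2}\mathcal E^2$ and can be absorbed.

For general $\sigma$, commute the equations with $\langle\nabla\rangle^\sigma$. By \eqref{comm}, this adds terms of size $\nu\norm{(\alpha,\beta)}_\sigma$ to $F_1$ and $\ul\nu\norm{(\alpha,\beta)}_\sigma$ to $F_2$. Their norms are $\lesssim\ep^{1/2}\mathcal E$, so they can be absorbed as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemma \ref{geom}, it suffices to show $\Nc\lesssim1$.

\smallskip\noindent\emph{Second derivatives.}
Let $V=ZU$, where $Z$ is one of the Cartesian fields $Z_0=\pa_p+\pa_q,\ \pa_{y^1},\dots,\pa_{y^d}$. Since $Z\chi_\lambda=0$, \eqref{easy} shows that $\Lc V=Z\Fc-(Zg)\pa P$ is $O(\ep)$ in $L^2H^{m-1/2}$. By \eqref{null}, the pair $\alpha=NV$, $\beta=\nabla V$ satisfies the equations of Lemma \ref{energy}, with
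\[
\norm{F_1}_{m-1/2}\lesssim\nu\norm{\pa P}_{m-1/2}+\norm{\Lc V}_{m-1/2},\qquad\norm{F_2}_{m-1/2}\lesssim\ul\nu\norm{\pa P}_{m-1/2}.
\]
Lemmas \ref{data} and \ref{energy} and their conjugates give $\norm{(\ul NV,\nabla V)}_{L^\infty_vL^2_uH^{m-1/2}}\lesssim1$.

To recover the remaining components, use the basis
\[
Z_0,\qquad\ul E_0=\pa_p+\ul\kappa\pa_q,\qquad\pa_{y^i}+(1-\ul\kappa)^{-1}\ul\zeta_iZ_0 .
\]
The last $d$ vectors are tangent both to $\ul\Sigma_v$ and to the level sets of $z$. So all components of $\pa^2U$ except $\pa^2U(Z_0,Z_0)$ and $\pa^2U(\ul E_0,\ul E_0)$ are combinations of the quantities just estimated. In $\Lc U$, the coefficient of the first exception is a multiple of $g(\ul\xi,\ul\xi)=0$, and that of the second is close to $2$. Therefore
\begin{equation}\label{recover}
(\ul NP,\nabla P)=\sum_Z\Sc\,(\ul NV,\nabla V)+\Sc\Fc .
\end{equation}
This bounds the first term of $\Nc$.

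\smallskip\noindent\emph{The top order.}
Write $e=\mathsf M\ul\Pi$ with $\mathsf M=\Sc$. Using the paraproducts of Appendix \ref{calc}, set
\[
\alpha=\pi_NP,\qquad\beta=\pi_{\mathsf M}\pi_{\ul\Pi}P .
\]
From \eqref{para} with $\tau=\frac14$,
\begin{align*}
\norm{\alpha-N\cdot P}_{m+1}+\norm{\beta-e\cdot P}_{m+1}&\lesssim\ep^{1/2}K\le1,\\
\norm{\nabla\alpha-N\cdot\nabla P}_{m+1}+\norm{\nabla\beta-e\cdot\nabla P}_{m+1}&\lesssim\ep^{1/2}\norm{P}_{m+1}.
\end{align*}
Because $N$ and $\Pi$ depend only on $(g,\zeta)$, we have $\norm{\nabla N}_{m+1/2}\lesssim\mu$ and $\norm{\nabla\ul\Pi}_{m+1/2}\lesssim\ul\mu$. Apply \eqref{para} with $\tau=\frac12$ to these two factors, and with $\tau=\frac14$ to $\mathsf M$. This gives
\begin{align*}
\norm{\pa_u\alpha-N\cdot\pa_uP}_{m+1}&\lesssim\mu\bigl(\norm{P}_{m+1}+\norm{\pa_uP}_{m-1/2}\bigr),\\
\norm{\pa_v\beta-e\cdot\pa_vP}_{m+1}&\lesssim\ul\mu\bigl(\norm{P}_{m+1}+\norm{\pa_vP}_{m-1/2}\bigr)+\ep^{1/2}\norm{\ul\Pi\pa_vP}_m .
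\end{align*}
Moreover, \eqref{null} and its conjugate give
\begin{equation}\label{good}
\norm{\ul\Pi\pa_vP}_m\lesssim\norm{P}_{m+1}+\norm{\Fc}_m .
\end{equation}
Insert these estimates into \eqref{null} for $Q=P$, and recall that $\norm{(B,\ul b)}_{m+1}\lesssim1+\mu$. We find that $(\alpha,\beta)$ satisfies the equations of Lemma \ref{energy} with
\[
\norm{F_1}_{m+1}\lesssim\nu\bigl(\norm{P}_{m+1}+\norm{\pa P}_{m-1/2}\bigr)+(1+\mu)\norm{\Fc}_{m+1},
\]
and with the conjugate bound for $F_2$. By \eqref{easy} and the Cauchy--Schwarz inequality, the two source norms in Lemma \ref{energy} are $\lesssim\ep^{1/2}K+O(\ep)$. With Lemma \ref{data} and conjugation, this bounds the second term of $\Nc$. In particular, $\norm{P}_{L^2H^{m+1}}\lesssim1$.

\smallskip\noindent\emph{Interpolation.}
The first two terms of $\Nc$ bound $\ul\Pi P$ in $L^\infty_vL^2_uH^{m+1}$ and $\pa_u(\ul\Pi P)$ in $L^\infty_vL^2_uH^{m-1/2}$. The mean of these exponents is $\rho$. So \eqref{interp} and Lemma \ref{data} bound $\ul\Pi P$ in $L^\infty H^\rho$. Conjugation then bounds $P$, and integration in $u$ bounds $U$.

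By \eqref{good}, $\pa_v(\ul\Pi P)$ is bounded in $L^2H^m$. Applying \eqref{interp} in $v$ bounds the fourth term of $\Nc$.

For the last term, the first step gave
\[
L(\ul NV)=\tfrac12\ul B\gamma^{ij}\nabla_i\nabla_jV+\ul F_1,
\]
with $\ul F_1$ bounded in $L^1_vL^2_uH^{m-1/2}\subset L^2_uL^1_vH^{m-1/2}$. Since $2(\rho-1)=(m-\frac12)+(m-1)$, the first inequality in \eqref{transp} implies
\begin{multline*}
\sup_v\norm{\ul NV}_{\rho-1}^2\lesssim\norm{\ul NV(u,0)}_{\rho-1}^2+\norm{\ul NV}_{L^2_vH^{m-1/2}}\norm{P}_{L^2_vH^{m+1}}\\
+\norm{\ul F_1}_{L^1_vH^{m-1/2}}^2 .
\end{multline*}
The integral in $u$ of the right hand side is $\lesssim1$. As $\nabla P$ is bounded in $L^\infty H^{\rho-1}$, \eqref{recover} completes the proof.
\end{proof}

\subsection{Existence of developments}
\begin{prop}\label{dev}
For $K=K(n,c_1,c_2,M)$ large and $\ep$ small, there is a development of size $1$ satisfying \eqref{boot}.
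\end{prop}

\begin{proof}
Take a maximal chain, ordered by extension, of developments of size at most $1$ that satisfy \eqref{boot}. Let $\delta_*$ be the supremum of their sizes and $\Wc$ the closure of the union of their images. If the chain is empty, put $\delta_*=0$ and $\Wc=S$. We construct a development of size greater than $\delta_*$ that extends the chain. Constants in this construction may depend on $\lambda$ and on the smooth data.

\emph{The fronts.} The hypersurfaces $\Sigma_0$ and $\ul\Sigma_0$ are ruled by null bicharacteristics of $g^\pm$ issuing from $S$. By \eqref{theta}, $\theta$ is bounded, so the Jacobian of the flow along the generators stays bounded away from zero. Hence the fronts extend smoothly slightly beyond $\Wc$.

On the fronts, the equation determines the full jet of a solution through ODEs along the generators, and the two jets agree on $S$; see \cite{Ren,CCW}. The ODE for the first transversal derivative is \eqref{jump}, whose solution is bounded by \eqref{boot}. The ODEs for the higher derivatives are linear. So the whole jet extends smoothly slightly beyond $\Wc$.

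\emph{Smoothness on $\Wc$.} Suppose $\delta_*>0$. For $\delta_*/2<\delta<\delta_*$, let $I_k(\tau)$ be the squared spacetime $H^k$ norm of $\pa U$ on $\Wc_\delta\cap\{u+v\le\tau\}$. For $\tau\ge\delta_*/2$ these domains are uniformly Lipschitz, and their future boundaries are null or spacelike. Since $U$ and $\pa U$ are bounded, the energy inequality and the spacetime Moser inequalities give $I_k'\le C_k(1+I_k)$, uniformly in $\delta$. Thus $U$ is smooth on $\Wc$.

The functions $u$ and $v$ solve the eikonal equation with data on $\{p=q\}$. Their characteristic flows are nondegenerate on $\Wc$, because $\theta,\ul\theta$ are bounded and $B,\ul B$ are close to $1$. So $u$ and $v$ are also smooth on $\Wc$.

\emph{Extension.} By Whitney's theorem, there is a compactly supported smooth $\hat U$ that has the above jets on $\Wc$ and on the prolonged fronts. Write $\mathcal P(U)=\Lc U-\Fc$. Then $\mathcal P(\hat U)$ vanishes to infinite order on these sets.

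Let $\mathcal R$ be the closed region below the hypersurface formed by the future faces of $\Wc$, the prolonged fronts, and spacelike graphs $t=t(y)$ attached to their edges. Let $\psi_c$ equal $1$ near $\Wc$, be supported within distance $c$ of $\Wc$, and satisfy $|\pa^k\psi_c|\le C_kc^{-k}$. Then
\[
r_c=\psi_c(1-\chi_{\mathcal R})\mathcal P(\hat U)
\]
is smooth for small $c$ and tends to $0$ in $C^\infty$ as $c\to0$. By Cauchy stability, for small $c$ the equation $\mathcal P(U)=\mathcal P(\hat U)-r_c$, with $U=\hat U$ for $t\le-1$, has a smooth solution on a slab containing $\Wc$ in its interior.

The boundary of $\mathcal R$ is null or spacelike for the metric of $\hat U$, so $U=\hat U$ on $\mathcal R$. Hence $U$ takes the prescribed values on the fronts and solves \eqref{smooth} between them near $\Wc$. Continuing $u$ and $v$ by characteristics gives the required development.

The norms $\Gc$ and $\Nc$ depend continuously on the size. As the size tends to $0$, their limits involve only values on $S$, and these limits are $O(\ep)$ and $\lesssim1$, respectively. Proposition \ref{apriori} therefore shows that \eqref{boot} persists slightly beyond $\delta_*$. By maximality, the chain contains a development of size $1$.
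\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{nocont}}

\subsection{Existence and uniqueness}
\subsubsection{Existence near the interface}
Approximate $(U_0^\pm,U_1^\pm)$ in $H^{s+1}\times H^s$ by smooth data whose first components agree on $S$. To do so, mollify and then subtract a bounded lifting of the difference of the traces. Take $\lambda_k\to0$. Let $U_k$ be the solution from Proposition \ref{dev} in the wedge, and let it equal $U_k^\pm$ outside. It is defined on
\[
\mathcal D=\{t\ge0,\ |p|<\tfrac12,\ |q|<\tfrac12\}.
\]
Each $U_k$ is continuous, and the jump of its conormal derivative across $\Sigma_0$ is $Jg(\xi,\xi)=0$. The same holds on $\ul\Sigma_0$. So $U_k$ is a weak solution of \eqref{model}, with $\chi_{\lambda_k}$ in place of $\chi$ in the wedge. Its $W^{1,\infty}$ norm has a bound independent of $R$. We fix $R$ above this bound and then fix $\ep$.

By \eqref{boot}, $P_k\circ X_k$ is bounded in $L^\infty H^\rho$ and in $C^{1/2}([0,1]^2,H^{m-1/2})$. It is therefore uniformly H\"older continuous. The maps $X_k$ are uniformly bi-Lipschitz, the fronts are bounded in $C^{1,1}$ by \eqref{theta}, and $U_k^\pm\to U^\pm$ in $C^1$. Along a subsequence, the fronts converge in $C^1$ to null hypersurfaces $\Sigma^\pm$ of class $C^{1,1}$, $U_k$ converges uniformly, and $\pa U_k$ converges boundedly off $\Sigma^\pm$. The limit $U$ is a Lipschitz weak solution of \eqref{model} on $\mathcal D$.

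Let $\pa^2U$ denote the Hessian off $\Sigma^\pm$. We claim that
\begin{equation}\label{mult}
\norm{W\pa^2U}_{L^2(\mathcal D)}\le C\norm{W}_{H^1(\R^2\times\Tb^d)}\qquad\text{for all }W.
\end{equation}
Outside the wedge, this holds because $\pa^2U^\pm\in L^\infty_tL^n$. In the wedge, $W\circ X_k$ is bounded in $L^2_vL^\infty_uH^{1/2}$ and $(\pa_u,\nabla)P_k$ is bounded in $L^\infty_vL^2_uH^{m-1/2}$. The conjugate bounds hold too. Since $H^{1/2}\subset L^{2d/(d-1)}$ and $H^{m-1/2}\subset L^{2d}$, the estimate \eqref{mult} holds for $U_k$ uniformly in $k$. It passes to the limit by weak lower semicontinuity. In particular, $U$ is in $H^2$ in the wedge.

Under the hypothesis of (c), $P^+=P^-$ on $S$. Applying Gronwall's inequality to \eqref{jump} along the generators gives
\[
\sup|J_k|\le C\bigl(\sup_S|J_k|+\lambda_k\bigr)\to0 .
\]
So in this case $\pa U$ is continuous across the fronts, and $U\in C^1\cap H^2$.

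Undoing the changes of variables gives a solution of \eqref{ivp1}--\eqref{ivp2} near $(0,x_0)$. The size of the neighborhood is uniform for $x_0\in\pa\Omega$ and for bounded data.

\subsubsection{Uniqueness}
Let $U$ be such a local solution. A \emph{lens} is a relatively compact subset $\{t\ge0,\ \ell>0\}$ of its domain, where $\ell$ is smooth and $-d\ell$ lies in the timelike half cone containing $dt$. Let $U'$ be another Lipschitz weak solution on a lens, and extend $W=U'-U$ by zero to $t<0$. We show that $W=0$.

Subtracting the weak formulations gives
\begin{equation}\label{diff}
\bigl|\pa_\mu(A^{\mu\nu}(U')\pa_\nu W)\bigr|\le C\bigl(|W|+|\pa W|+|W||\pa^2U|\bigr)
\end{equation}
away from the fronts. Here $A(U')$ is extended to $t<0$ as a Lipschitz function. If $W$ vanishes on the fronts, then $(A(U')-A(U))\pa U$ has no jump there, and \eqref{diff} holds everywhere.

Suppose that \eqref{diff} holds near a point $\xv_*$, and that near this point $W$ vanishes to the past of a spacelike $C^1$ hypersurface through $\xv_*$. We claim that $W=0$ near $\xv_*$. Choose linear coordinates $(\tau,x')$ centered at $\xv_*$ in which $A(U'(\xv_*))=A(U(\xv_*))$ is the Minkowski form and the tangent plane is $\{\tau=0\}$. Consider the truncated cone
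\[
-2r<\tau<r,\qquad|x'|<2(2r-\tau).
\]
For small $r$, its sides are spacelike for $A(U')$, and $W=0$ in the part $\tau\le-r$. The energy inequality holds for $W$ by Friedrichs' lemma, since the coefficients are Lipschitz. Apply \eqref{mult} to an $H^1$ extension of the restriction of $W$ to the part of the cone below the level $\tau$. The energy then satisfies $E(\tau)\le C\int_{-2r}^\tau E$, and the claim follows.

We now sweep the lens as in Holmgren's argument. In the coordinates of Section \ref{scale}, the outer region next to $\Sigma^+$ is given by $r:=\phi(q,y)-p>0$, $q>0$. There $-e^q\,d(e^{-q}r)=\xi+r\,dq$. Since $\Sigma^+$ is null and $\pa g=O(\ep)$,
\[
g(\xi+r\,dq,\xi+r\,dq)=-2r+O(\ep^{1/2})r<0 .
\]
Hence the level sets of $\ell e^{-q}r$ in this region are spacelike, and the function increases to the past. If the support of $W$ met the region, this function would attain a positive maximum on the support, contradicting the claim. So $W=0$ in both outer regions, and by continuity on the fronts. Then \eqref{diff} holds everywhere, and the same argument with $\ell$ shows that $W=0$ in the lens.

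\subsubsection{Patching}
Extend the data from $\Omega$ and from $\R^n\setminus\overline\Omega$ to elements of $H^{s+1}(\R^n)\times H^s(\R^n)$, with $s$ now as in Theorem \ref{main}. Solve \eqref{ivp1} classically with these data and with $\chi_\Omega$ replaced by $1$ and $0$, respectively. These solutions satisfy the analogue of \eqref{mult}, so uniqueness in lenses holds for them too. By the first half of the sweeping argument, they agree with the local solutions in the outer regions.

Cover $\pa\Omega$ by finitely many of the neighborhoods above, and use the classical solutions elsewhere. For small $T$, uniqueness in lenses shows that the pieces define one solution on $[0,T)\times\R^n$, and it proves (a). The fronts from different charts agree, because the difference of two $C^{1,1}$ null graph functions satisfies a homogeneous linear transport equation. Properties (b) and (c) have already been proved locally. This completes the proof of Theorem \ref{main}. \qed

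\subsection{Failure of the continuation principle}
We prove Theorem \ref{nocont}, first for $n=3$. We construct weak discontinuities that pass through a caustic and then focus at times decreasing to $T=5$.

Let $c$ be a unit speed geodesic of $\mathbb S^2\times\R$ that makes the angle $\pi/4$ with the second factor. It is embedded. The points conjugate to $c(0)$ are $c(\sqrt2\pi j)$ for integers $j\ne0$, and each has multiplicity one. Identify a thin tube around $c([-2,12])$ with an open subset of $\R^3$, so that $c(0)=0$. Extend the inverse metric to a smooth positive definite $(k^{il})$ that is Euclidean outside a compact set.

The exponential map at $0$ provides polar coordinates $(r,\vartheta)$ near $c(5)$. Choose a smooth bounded $\Omega$ that is given there by
\[
r<5+\sum_j(r_j-5)\varphi_j(\vartheta).
\]
Here the bump functions $\varphi_j$ have disjoint supports, each equals $1$ on an open set, and $r_j\searrow5$ rapidly. Let $a_j\ge0$ be a bump function that does not vanish identically on $\{r=r_j\}$ and is supported where $\Omega$ coincides with $\{r<r_j\}$. Let $\psi_j$ solve
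\begin{equation}\label{lin}
\pa_t^2\psi=\pa_i(k^{il}\pa_l\psi)
\end{equation}
with data $(a_j(r_j-r)_+^2,0)$. These data lie in $\Hc^{2,s+1}\times\Hc^{2,s}$ for every $s\ge2$.

We use the standard geometrical optics description of $\psi_j$ for $0\le t\le6$; see \cite{Dui} and \cite[Ch.~25]{Hor}. It is a Lagrangian distribution associated with the rays normal to $\{r=r_j\}$. Where the projection of the Lagrangian has corank $N$, it is an oscillatory integral with $N$ phase variables and an amplitude of order $-3-(N-1)/2$. Away from the focus $(r_j,0)$ we have $N\le2$. The integrals for $\pa\psi_j$ then converge absolutely, so $\psi_j$ is locally Lipschitz there.

At the focus $N=3$. Near $x=0$, modulo a smooth function,
\[
\psi_j(r_j,x)=\operatorname{Re}\int e^{ix\cdot\xi}b(\xi)\,d\xi,
\]
where $b$ is a classical symbol of order $-4$ supported in a narrow cone. Its principal part $b_0$ is a nontrivial non-negative function times three factors $\pm i$:
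\begin{itemize}
\item one from the Fourier transform of $(r_j-r)_+^2$;
\item the Maslov factor at the simple conjugate point $c(\sqrt2\pi)$;
\item one from stationary phase in the two angular variables of $\xi$ just before the focus, where the Hessian is definite.
\end{itemize}
Thus $b_0=\pm i|b_0|$, and the spatial gradient of $\psi_j(r_j,\cdot)$ is
\[
\mp\int_{|\xi|>1}\xi\cos(x\cdot\xi)\,|b_0(\xi)|\,d\xi+O(1).
\]
Its average against a Gaussian of width $\tau$ grows like $\log(1/\tau)$. So $\psi_j$ is not Lipschitz near $(r_j,0)$.

Choose compact neighborhoods $O_j$ of the foci, each containing no other focus. Choose $\varepsilon_j>0$ so small that $\varepsilon_j\psi_j$ has $W^{1,\infty}$ norm at most $2^{-j}$ on $[0,5]\times\R^3$ and on $O_1,\dots,O_{j-1}$, and that its initial value has norm at most $2^{-j}$ in $\Hc^{2,j+2}$. Then $\psi=\sum_j\varepsilon_j\psi_j$ solves \eqref{lin} with admissible data. It is Lipschitz for $t\le5$, but it is not Lipschitz near any of the points $(r_j,0)$.

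It remains to write \eqref{lin} in the form \eqref{ivp1}. Let $U=(\psi,\sigma,Y)\in\R\times\R\times\R^3$. Fix a smooth $\beta:\R\to[0,1]$ with $\beta(0)=0$ and $\beta(1)=1$. Set $A^{00}=-1$, $A^{0i}=0$, $H=0$ and
\[
A^{il}=\delta^{il}+\beta(\sigma)\bigl(k^{il}(Y)-\delta^{il}\bigr),\qquad F=\bigl(0,\,0,\,\beta(\sigma)(\pa_ik^{il})(Y)\bigr).
\]
For $(\sigma,Y)$ take smooth compactly supported data with zero velocity, such that $\sigma=1$ for $|x|\le R_0$, $\sigma=0$ for $|x|\ge2R_0$, and $Y=x$ for $|x|\le3R_0$.

If $R_0$ is large, the Euclidean free waves with these data solve the closed subsystem for $(\sigma,Y)$ for $t\le6$, and along them $A^{il}=k^{il}(x)$. By the uniqueness argument above, every locally Lipschitz solution has these components. Its first component then solves \eqref{lin} and so equals $\psi$. This proves the theorem for $n=3$.

For $n>3$, add $n-3$ Euclidean variables $x''$ and multiply the data for $\psi$ by a cutoff equal to $1$ for $|x''|\le R_0$. Take a smooth bounded domain that coincides with $\Omega\times\R^{n-3}$ near their support. The coranks are unchanged, and near $x''=0$ the solution is the three-dimensional one. \qed

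\section{Discussion and outlook}

Theorems \ref{main} and \ref{nocont} separate two roles of the compatibility conditions. They are not needed for local existence or uniqueness. What they do is prevent the interface from emitting singularities, which can later focus and destroy the Lipschitz bound without any prior growth of that norm. A continuation principle for incompatible data must therefore use more information, such as the geometry of the fronts.

We have not treated non-integer $s$, higher regularity inside the wedge for smoother data, or coefficients $A(U,\pa U)$. Nor does Theorem \ref{main} by itself remove the gravitational compatibility conditions from \cite{AOS}. There the metric is coupled to an elastic field with its own characteristics and corner conditions, so further fronts would have to be tracked.

\appendix
\section{Calculus inequalities}\label{calc}

All norms here are on $\Tb^d$, and $m=d/2$. We use the following standard estimates; see \cite[Ch.~2]{BCD}. For $\sigma\ge0$ and smooth $\Phi$,
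\begin{gather*}
\norm{\varphi\psi}_\sigma\lesssim\norm{\varphi}_\tau\norm{\psi}_\sigma\qquad(\tau>m,\ \tau\ge\sigma),\\
\norm{\varphi\psi}_\sigma\lesssim\norm{\varphi}_{L^\infty}\norm{\psi}_\sigma+\norm{\varphi}_\sigma\norm{\psi}_{L^\infty},\\
\norm{\Phi(\cdot,\psi)}_\sigma\le C(\norm{\psi}_{L^\infty})(1+\norm{\psi}_\sigma).
\end{gather*}
The $1$ can be omitted if $\Phi(\cdot,0)=0$. Since $\rho>m$, we also have the commutator estimate (see \cite{Lan})
\begin{equation}\label{comm}
\norm{[\langle\nabla\rangle^\sigma,\varphi]\nabla\psi}_0\lesssim\norm{\nabla\varphi}_\rho\norm{\psi}_\sigma,\qquad0\le\sigma\le\rho+1 .
\end{equation}

Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley projections and $S_j$ their partial sums, with $S_j$ the mean value for $j<0$. Bony's paraproduct $\pi_\varphi\psi=\sum_jS_{j-3}\varphi\,\Delta_j\psi$ obeys the Leibniz rule and satisfies, for $\tau>0$,
\begin{equation}\label{para}
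\norm{\pi_\varphi\psi}_\sigma\lesssim\norm{\varphi}_{L^\infty}\norm{\psi}_\sigma,\qquad
\norm{\varphi\psi-\pi_\varphi\psi}_{m+1}\lesssim\norm{\nabla\varphi}_{m+\tau}\norm{\psi}_{m-\tau}.
\end{equation}
For the second estimate we may assume that $\varphi$ has mean zero. The difference is then $\sum_j\Delta_j\varphi\,S_{j+2}\psi$. Its $j$-th term has frequencies $\lesssim2^j$, and $\norm{S_{j+2}\psi}_{L^\infty}\lesssim2^{j\tau}\norm{\psi}_{m-\tau}$. The estimate follows by summation.

Finally, if $\psi$ depends on a parameter in $[0,\delta]$, then differentiating the squared norm gives
\begin{equation}\label{interp}
\sup\norm{\psi}^2_{(\sigma+\tau)/2}\le\norm{\psi(0)}^2_{(\sigma+\tau)/2}+2\norm{\psi}_{L^2H^\sigma}\norm{\psi'}_{L^2H^\tau}.
\end{equation}

\end{document}
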